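\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M_{-1}}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Col}{\mathcal C}
\newcommand{\lie}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
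\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}

\title{{\sc the holonomy of horizontal curves\\ of hyperbolic metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which motions of a hyperbolic metric can be produced, up to arbitrarily small error, by moving only in horizontal directions. On a closed surface of genus at least three the only obstructions are the area form and a flux class, and the holonomy of horizontal curves is dense in the group of Hamiltonian diffeomorphisms. As an application, Teichm\"uller harmonic map flow can converge modulo diffeomorphisms while accumulating at every Hamiltonian reparametrisation of its limit.
\end{abstract}

\section{Introduction}

The Teichm\"uller space $\T$ of a closed oriented surface $M$ of genus $\gamma\ge2$ is the quotient of the space $\M$ of hyperbolic metrics on $M$ by the group $\Diff_0$ of diffeomorphisms isotopic to the identity. A differential equation posed on $(M,g)$ sees the metric itself, and not only its class $[g]\in\T$, so one often has to lift paths from $\T$ to $\M$. There is a classical way of doing so. The velocity of a smooth curve $g(t)$ in $\M$ splits uniquely, and $L^2$-orthogonally, as
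\begin{equation}\label{split}
\partial_t g=\Rea\Psi+\lie_Xg,
\end{equation}
where $\Psi$ is a holomorphic quadratic differential and $X$ is a vector field (cf.\ \cite{Tromba}). The preferred lift is the one for which the second term vanishes.

\begin{defn}
A smooth curve $g(t)$ in $\M$ is \emph{horizontal} if $X=0$ in \eqref{split} for every $t$. It is \emph{exact} if, for every $t$, the vector field $X$ is Hamiltonian for the area form $\omega$ of $g(t)$, i.e.\ if the one-form $\iota_X\omega$ is exact.
\end{defn}

Rupflin and Topping \cite{RThoriz} proved that a horizontal curve of finite Weil-Petersson length converges, with no modification by diffeomorphisms, even if the surface degenerates; see Theorem \ref{RTthm}. Their result shows how rigid horizontal curves are once their length is controlled.

In this paper we ask where horizontal curves can go when their length is not controlled. At each instant only $6\gamma-6$ directions are available in the infinite dimensional space $\M$. On a torus the corresponding distribution is integrable, and horizontal curves of flat metrics stay within explicit two-parameter families. This is used heavily in \cite{KRT}. For hyperbolic surfaces no such finite dimensional reduction is available, as is stressed in \cite{RSW}.

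There are two conservation laws. The area form is constant along horizontal curves because $\Rea\Psi$ is trace-free, and we will see that a flux class in $H^1(M,\R)$ is conserved too. A curve is exact precisely when it respects both laws. Our main result says that there is no further constraint, not even on the route that is taken. We write $\Ham(M,\omega)$ for the group of Hamiltonian diffeomorphisms, and give all spaces of maps and metrics the $C^\infty$ topology.

\begin{thm}\label{main}
Let $M$ be a closed oriented surface of genus $\gamma\ge3$, and let $g_0\in\M$ have area form $\omega$. For a smooth curve $g(t)$ in $\M$, $t\in[0,1]$, with $g(0)=g_0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The curve $g(t)$ is exact.
\item[(ii)] For all $k\in\mathbb N$ and $\ep>0$ there is a horizontal curve $\tilde g(t)$ with $\tilde g(0)=g_0$ and
\[
\sup_{t\in[0,1]}\|\tilde g(t)-g(t)\|_{C^k(M,g_0)}<\ep .
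\]
\end{enumerate}
In (ii) we may also ask that $[\tilde g(1)]=[g(1)]$. Moreover, for any neighbourhood $B$ of $[g_0]$ in $\T$, the holonomy group
\[
\Hol_B(g_0):=\{f\in\Diff_0:\ f^*g_0\text{ is joined to }g_0\text{ by a horizontal curve over }B\}
\]
is a dense subgroup of $\Ham(M,\omega)$.
\end{thm}

Thus a curve that is at every instant orthogonal to the action of diffeomorphisms can follow, as closely as we like, a curve $f_t^*g_0$ that does nothing but move by Hamiltonian diffeomorphisms. In particular, $\omega$ and the flux generate all continuous conserved quantities.

The theorem is sharp in two respects. Approximation cannot be replaced by equality, because the holonomy consists of real analytic diffeomorphisms (Remark \ref{analytic}). The theorem is also false for $\gamma=2$. There the hyperelliptic involution of $g_0$ acts trivially on $\T$, so it remains an isometry along every horizontal curve. We do not determine the holonomy in that case.

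The main source of horizontal curves in geometric analysis is the Teichm\"uller harmonic map flow \cite{RTflow}. It evolves a map $u:M\to(N,G)$ and a metric $g\in\M$ by
\begin{equation}\label{flow}
\partial_tu=\tau_g(u),\qquad \partial_tg=\frac{\eta^2}{4}\Rea P_g\Phi(u,g).
\end{equation}
Here $\tau_g(u)$ is the tension field, $\Phi$ is the Hopf differential, $P_g$ is the $L^2$ projection onto holomorphic quadratic differentials, and $\eta>0$ is fixed. Theorem \ref{main} allows us to show that, over compact parts of $\T$, the two conservation laws are the only restriction on the route taken asymptotically by the metric.

\begin{thm}\label{shadow}
Let $\gamma\ge3$ and $\eta>0$. Let $\bar g(s)$, $s\in[0,\infty)$, be an exact curve whose projection to $\T$ is relatively compact. Then there exist a smooth metric $G$ on $N=T^{6\gamma-5}\times M$, a smooth solution $(u,g)$ of \eqref{flow} for $t\in[0,\infty)$ with $g(0)=\bar g(0)$, and a diffeomorphism $t\mapsto s(t)$ of $[0,\infty)$, such that for every $k$
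\[
\|g(t)-\bar g(s(t))\|_{C^k(M,\bar g(s(t)))}\to0\qquad\text{as }t\to\infty .
\]
\end{thm}

The convergence theory of \cite{RTflow} produces minimal surfaces only after pulling back by diffeomorphisms. Kohout, Rupflin and Topping \cite{KRT} asked whether this is necessary. They proved that it is not for analytic targets in the absence of singularities, and constructed flows from tori that wind around in Teichm\"uller space. On a torus, convergence in Teichm\"uller space forces convergence of the metric. In higher genus this fails as badly as the conservation laws permit.

\begin{cor}\label{orbit}
Let $\gamma\ge3$, $\eta>0$ and $g_0\in\M$. There exist a closed target $(N,G)$, an isometric minimal embedding $u_\infty:(M,g_0)\to(N,G)$, and a smooth global solution of \eqref{flow} with $g(0)=g_0$, with the following properties. After pulling back by suitable diffeomorphisms in $\Diff_0$, the solution converges smoothly to $(u_\infty,g_0)$ as $t\to\infty$. Without pulling back, its set of subsequential limits is exactly
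\[
\{(u_\infty\circ f,\ f^*g_0):\ f\in\Ham(M,\omega)\}.
\]
\end{cor}

Horizontal curves are the parallel transport of a connection on the universal curve over $\T$. The curvature of this connection is known from the work of Wolpert \cite{W86}, Siu \cite{Siu} and Schumacher \cite{Sch}. The closest precedent that we know for Theorem \ref{main} is in gauge theory, where Narasimhan and Ramadas \cite{NR} proved a density theorem for the holonomy of the Coulomb connection.

The passage from density of a Lie algebra to approximate controllability is a familiar one, see for example \cite{AS,BT}, and the difficulty lies in proving density. We cannot multiply our vector fields by cut-off functions as in \cite{AC}, and we have no explicit formula for them. Instead we use Hubbard's theorem on sections of the universal curve \cite{Hub}, and the convergence theorem of \cite{RThoriz} along curves that pinch collars, to show that the holonomy has no invariant points, circles or quotients. A Lie theoretic argument then gives density.

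\section{Transport along horizontal curves}\label{sec2}

In this section we attach to the horizontal distribution a Lie algebra $\fg$ of functions on $M$. The heart of the paper is Theorem \ref{dense} below, which identifies this algebra, and is proved in Section \ref{sec4}.

Set $n=6\gamma-6$. Using Fenchel-Nielsen coordinates, we identify $\T$ real analytically with $\R^n$ so that $[g_0]=0$. Let $\V\to\T$ be the universal curve. Its fibre $M_p$ carries a hyperbolic metric with area form $\omega_p$, and we identify $M_0$ with $(M,g_0)$. Lemma \ref{universal} provides a closed two-form $\Omega$ on $\V$ that restricts to $\omega_p$ on $M_p$. The $\Omega$-orthogonal complement of the fibres is the horizontal distribution, and we write $V_1,\dots,V_n$ for the horizontal lifts of the coordinate vector fields. Their flows preserve the forms $\omega_p$, because $\lie_{V_i}\Omega=d(\iota_{V_i}\Omega)$ vanishes on the fibres.

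For a function $F$ on $\V$, let $X_F$ be the vertical vector field with $\iota_{X_F}\omega_p=dF$ on each fibre. Set $F_{ij}:=\Omega(V_i,V_j)$. Then
\begin{equation}\label{brackets}
[V_i,V_j]=X_{F_{ij}},\qquad [V_i,X_F]=X_{V_iF},\qquad [X_F,X_{F'}]=X_{X_FF'} .
\end{equation}
The first identity is the equation $d\Omega(V_i,V_j,Y)=0$ for vertical $Y$. The other two hold because the flows of $V_i$ and $X_F$ preserve the forms $\omega_p$.

Let $\fa$ be the smallest vector space of functions on $\V$ that contains the constants and the $F_{ij}$, and is closed under $F\mapsto V_iF$ and $(F,F')\mapsto X_FF'$. Its elements are real analytic. By \eqref{brackets}, the Lie algebra generated by the $V_i$ is
\[
\fL=\Big\{\sum_i\xi_iV_i+X_F:\ \xi\in\R^n,\ F\in\fa\Big\}.
\]
We let $\fg_p$ be the closure of $\{F|_{M_p}:F\in\fa\}$ in $C^\infty(M_p)$, and write $\fg:=\fg_0$.

\begin{thm}\label{dense}
If $\gamma\ge3$, then $\fg=C^\infty(M)$.
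\end{thm}

Although $\fg_p$ is defined using only derivatives at $p$, analyticity lets it see the whole of Teichm\"uller space.

\begin{lemma}\label{invariance}
Let $\Phi^t$ be the flow of $Y=\sum\xi_iV_i+X_F\in\fL$. Then composition with $\Phi^t$ maps $\fg_{p+t\xi}$ onto $\fg_p$.
\end{lemma}

\begin{proof}
The flow is complete because the fibres are compact. Let $F'\in\fa$, and let $\lambda$ be a distribution on $M_p$ that annihilates $\fg_p$. The function $(t,x)\mapsto F'(\Phi^t(x))$ is real analytic on $\R\times M_p$, so $t\mapsto\lambda(F'\circ\Phi^t)$ is real analytic. Its $j$th derivative at $0$ is $\lambda(Y^jF')=0$, so it vanishes identically. By Hahn-Banach, $F'\circ\Phi^t|_{M_p}\in\fg_p$. Taking closures gives one inclusion, and replacing $Y$ by $-Y$ gives the other.
\end{proof}

From now on we identify $\V$ with $\R^n\times M$ by horizontal transport along rays from the origin. The metric on $M_p$ becomes a metric $\hat g_p$ on $M$ with area form $\omega$, and $\hat g_0=g_0$. By Lemma \ref{invariance}, we have $\fg_p=\fg$ for every $p$. The same lemma with $\xi=0$, followed by approximation, shows that
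\begin{equation}\label{flowinv}
\fg\text{ is invariant under the flow of }X_H\text{ for every }H\in\fg .
\end{equation}
For a holomorphic quadratic differential $\Psi=\psi\,dz^2$ on $(M,g)$, with $g=e^\varphi|dz|^2$, we write $|\Psi|:=e^{-\varphi}|\psi|$ and define its \emph{curvature Hamiltonian} by
\[
H_\Psi:=(2-\Delta_g)^{-1}|\Psi|^2 .
\]

\begin{lemma}\label{gauge}
With the notation above, the following hold.
\begin{enumerate}
\item[(a)] We have $V_i=\partial_i+X_{A_i(p)}$, with $A_i(p)\in\fg$ depending smoothly on $p$.
\item[(b)] If $g$ is joined to $g_0$ by a horizontal curve, then $H_\Psi\in\fg$ for every holomorphic quadratic differential $\Psi$ on $(M,g)$.
\item[(c)] The set $\E:=\{f^*\hat g_p:f\in\Ham(M,\omega),\ p\in\R^n\}$ is closed in $\M$. A smooth curve that starts in $\E$ is exact if and only if it stays in $\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V_i=\partial_i+B_i$ with $B_i$ vertical. By our choice of trivialisation, $R:=\sum p_jV_j=\sum p_j\partial_j$. Computing $[R,V_i]$ with each of these expressions gives $RB_i+B_i=\sum_jp_j[V_j,V_i]$, where $RB_i$ is the radial derivative of $B_i$. Integrating along rays, we obtain (a) with
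\[
A_i(p)=\int_0^1s\sum_jp_jF_{ji}(sp,\cdot)\,ds\in\fg .
\]

By (a) and Lemma \ref{universal}, a horizontal curve from $g_0$ has the form $f_t^*\hat g_{p(t)}$, where $f_t$ is generated by the Hamiltonian $\sum\dot p_iA_i(p(t))\in\fg$. Such an $f_t$ is a limit of compositions of flows as in \eqref{flowinv}, so it preserves $\fg$. By Lemma \ref{universal}, the curvature Hamiltonians of $\hat g_p$ are linear combinations of the $F_{ij}(p,\cdot)$, so they lie in $\fg$. This proves (b).

The set $\E$ is closed by Lemma \ref{EE}. Write a smooth curve as $g(t)=f_t^*\hat g_{p(t)}$ with $f_0\in\Ham(M,\omega)$ and $\partial_tf_t=Z_t\circ f_t$. The vector field in \eqref{split} is then $f_t^*\big(Z_t-\sum\dot p_iX_{A_i}\big)$. Hence the curve is exact if and only if every $Z_t$ is Hamiltonian. By Lemma \ref{EE}, this holds if and only if every $f_t$ lies in $\Ham(M,\omega)$.
\end{proof}

\begin{rmk}\label{analytic}
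Horizontal transport solves an ordinary differential equation whose right-hand side $\sum\dot p_i(t)V_i$ is real analytic in space. Every element of the holonomy group is therefore real analytic.
\end{rmk}

\section{Curvature Hamiltonians on thin collars}\label{sec3}

This section contains the geometric input for Theorem \ref{dense}, which consists of the following two lemmata. We write $\bar H$ for the mean of a function $H$ with respect to $\omega$.

\begin{lemma}\label{transitive}
If $\gamma\ge3$, then $\{X_H(x):H\in\fg\}=T_xM$ for every $x\in M$.
\end{lemma}

\begin{lemma}\label{nocover}
There is no covering $q:M\to\Sigma$ of degree at least $2$, onto a possibly nonorientable surface, such that $|H-\bar H|$ is constant on the fibres of $q$ for every $H\in\fg$.
\end{lemma}

Both rest on the fact that a curvature Hamiltonian can be made to concentrate in any given collar. The series and the identity used to show this come from Wolpert's analysis of length functions, cf.\ \cite{W08}. We give a direct proof of what we need.

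\begin{lemma}\label{bump}
There are universal constants $\ell_0>0$ and $C<\infty$ with the following property. Let $\alpha$ be a simple closed geodesic of length $\ell\le\ell_0$ in a closed hyperbolic surface, with collar $\Col$. Set $w:=\cosh^{-2}\dist(\cdot,\alpha)$ on $\Col$, and $w:=0$ elsewhere. Then there is a holomorphic quadratic differential $\Psi$ with
\begin{equation}\label{bumpest}
|\Psi|\le w+C\ell^2,\qquad
\tfrac18w-C\ell^4\le H_\Psi\le\tfrac12w+C\ell^2 .
\end{equation}
In particular $0\le\bar H_\Psi\le C\ell$.
\end{lemma}

\begin{proof}
For each lift $A$ of $\alpha$ to the hyperbolic plane, let $\Psi_A$ be the quadratic differential that equals $dz^2/z^2$ in a half-plane model in which $A$ is the imaginary axis. With $d:=\dist(\cdot,A)$ we have $s_A:=|\Psi_A|=\cosh^{-2}d$. On functions of $d$ the Laplacian is $\partial_d^2+\tanh d\,\partial_d$, and so
\begin{equation}\label{magic}
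(2-\Delta)s_A=4s_A^2 .
\end{equation}

The collar lifts to pairwise disjoint neighbourhoods $N_A=\{d<b\}$, where $e^{-2b}\le C\ell^2$ by Lemma \ref{collar}. We choose $\ell_0$ so that $b\ge1$. If $x\notin N_A$, then $N_A$ contains a unit disc $D_A$ whose points lie within $\dist(x,N_A)+2$ of $x$. Thus
\[
s_A(x)\le4e^{-2b}e^{-2\dist(x,N_A)}\le C\ell^2\int_{D_A}e^{-2\dist(x,y)}\,dy .
\]
The discs $D_A$ are disjoint, and $e^{-2\dist(x,\cdot)}$ is integrable over the hyperbolic plane. Therefore
\[
S(x):=\sum_{A:\,x\notin N_A}s_A(x)\le C\ell^2 ,
\]
and the series $\Psi:=\sum\Psi_A$, $P:=\sum s_A$ and $Q:=\sum s_A^2$ converge locally uniformly and descend to $M$.

We have $P=w+S$, $\big||\Psi|-w\big|\le S$ and $w^2\le Q\le w^2+S^2$. This gives the first estimate of \eqref{bumpest}, and also
\[
\tfrac12Q-C\ell^4\le|\Psi|^2\le2Q+C\ell^4 .
\]
By \eqref{magic} we have $(2-\Delta)^{-1}Q=P/4$. Since $(2-\Delta)^{-1}$ preserves order, the second estimate follows. The last claim holds because $\int_Mw\le\pi\ell$.
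\end{proof}

\begin{proof}[Proof of Lemma \ref{nocover}]
Suppose that $q$ exists. Given a nonseparating simple closed curve, choose $p$ so that its geodesic representative $\alpha$ in $(M,\hat g_p)$ is very short. The function $H=H_\Psi$ of Lemma \ref{bump} lies in $\fg$ by Lemma \ref{gauge}. It satisfies $H-\bar H>\frac1{10}$ on $\alpha$, and $|H-\bar H|<\frac1{10}$ outside the collar. Hence $q^{-1}(q(\alpha))$ lies in the collar.

Let $q^!:H_1(\Sigma,\Q)\to H_1(M,\Q)$ be the transfer map. The class $q^!q_*[\alpha]$ is represented by a cycle in the collar, so it is a multiple of $[\alpha]$. Every primitive integral class is represented by a nonseparating simple closed curve. Thus every nonzero vector is an eigenvector of $q^!q_*$, which must be a multiple of the identity.

On the other hand, $q_*q^!$ is multiplication by $\deg q$, so $q^!q_*$ has rank $b_1(\Sigma)$. Since $\chi(M)<\chi(\Sigma)<0$, we have $0<b_1(\Sigma)<b_1(M)$. This is a contradiction.
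\end{proof}

To prove Lemma \ref{transitive} we have to rule out invariant circles. A contractible circle cannot be detected with one collar, so we will pinch two at once.

\begin{lemma}\label{nocircle}
There is no smoothly embedded circle $O\subset M$ on which every $H\in\fg$ is constant.
\end{lemma}

\begin{proof}
Suppose first that $O$ is homotopically nontrivial. Choose a simple closed curve that has positive geometric intersection number with $O$, and choose $p$ so that its geodesic representative $\alpha$ in $(M,\hat g_p)$ is very short. Then $O$ meets $\alpha$, and is not contained in its collar. By \eqref{bumpest}, the function $H_\Psi\in\fg$ is not constant on $O$.

We may therefore suppose that $O$ bounds a disc $D$. Choose disjoint simple closed curves $\alpha_1,\alpha_2$ whose union has connected complement. By \cite{Masur}, there is a smooth path in $\T$ from $[g_0]$, of finite Weil-Petersson length, along which their lengths $\ell_1,\ell_2$ tend to zero while the lengths of all other simple closed geodesics stay bounded below. Let $g(t)$, $t\in[0,T)$, be its horizontal lift from $g_0$, and let $\U$, $h$ and $\I$ be as in Theorem \ref{RTthm}.

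For small $\delta>0$ and $t$ close to $T$, the $\delta$-thin part of $(M,g(t))$ consists of two essential annuli, one in each of the collars $\Col_1,\Col_2$. Its area is at most $C\delta$, and its complement is connected. Since $\inj_{g(t)}\to\I$ uniformly, it follows that $\U=\{\I>0\}$ is connected.

Let $\Psi_i(t)$ be given by Lemma \ref{bump} for $\alpha_i$, and set $u_i(t):=\ell_i^{-2}H_{\Psi_i}$. By Lemma \ref{gauge} we have $u_i(t)\in\fg$, so $u_i(t)$ takes a constant value $c_i(t)$ on $O$. By Lemma \ref{collar}, the function $\ell_i^{-2}w$ is comparable with $\inj^{-2}$ on $\Col_i$. Hence \eqref{bumpest} gives
\begin{align}
&0\le u_i\le C(1+\inj^{-2})\ \text{ on }M,\qquad u_i\le C\ \text{ on }M\setminus\Col_i,\label{ua}\\
&u_i\ge C^{-1}\inj^{-2}-C\ \text{ on }\Col_i,\label{ub}\\
&0\le(2-\Delta_{g(t)})u_i\le C\ell_i^2(1+\inj^{-4})\ \text{ on }M.\label{uc}
\end{align}

We claim that $\overline D\subset\U$. If $O$ lay in one of the $\delta$-thin annuli, then so would $D$. But the area of $D$ is independent of $t$, so this is impossible for a fixed small $\delta$. Thus $O$ meets the $\delta$-thick part for all $t$ near $T$, and the $c_i(t)$ are bounded by \eqref{ua}. By \eqref{ub}, there is then $\delta'>0$ such that $O$ avoids the $\delta'$-thin part for all $t$ near $T$. The two $\delta'$-thin annuli are connected and cannot lie inside a disc, so they miss $\overline D$. This proves the claim.

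By \eqref{ua}, \eqref{uc} and elliptic regularity, along some sequence $t_j\uparrow T$ the functions $u_i$ converge locally uniformly on $\U$ to solutions $v_i\ge0$ of $\Delta_hv_i=2v_i$.

These two solutions are linearly independent. Indeed, for any small $\delta$ we can pick $x_j\in\Col_1$ with $\inj_{g(t_j)}(x_j)=\delta$. A subsequence converges to a point $x$ with $\I(x)=\delta$, so $x\in\U$. By \eqref{ua} and \eqref{ub}, we have $v_1(x)\ge C^{-1}\delta^{-2}-C$ and $v_2(x)\le C$. The same holds with the indices exchanged.

Both $v_1$ and $v_2$ are constant on $O$, so some nontrivial linear combination $v$ vanishes there. Since $\Delta_hv=2v$, the maximum principle gives $v=0$ on $D$. By unique continuation, $v=0$ on the connected set $\U$. This contradicts linear independence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transitive}]
Let $r(x)$ be the dimension of $\{X_H(x):H\in\fg\}$. Suppose that $r(x)=0$. By Lemma \ref{gauge}(a), we have $V_i=\partial_i$ along $\R^n\times\{x\}$, so this section of $\V$ is tangent to the horizontal distribution. That distribution is a complex subbundle, so the section is holomorphic. This contradicts Theorem \ref{hubbard}.

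Thus $r\ge1$ everywhere, and $Z:=\{r=1\}$ is compact. Suppose that $Z$ contains a point $x$, and let $O$ be the component containing $x$ of
\[
\{y\in Z:\ H'(y)=H'(x)\text{ for all }H'\in\fg\}.
\]
Given $y\in O$, choose $H\in\fg$ with $dH(y)\neq0$. Near $y$, the set $O$ lies in the arc $\{H=H(y)\}$, which is a flow line of $X_H$. This flow line stays in $Z$ by \eqref{flowinv}. Every $H'\in\fg$ is constant along it, because $dH'(X_H)=\omega(X_{H'},X_H)=0$ on $Z$. Hence $O$ coincides with the arc near $y$. So $O$ is a compact connected one-manifold, contradicting Lemma \ref{nocircle}.
\end{proof}

\section{Approximation of exact curves by horizontal curves}\label{sec4}

We now prove Theorem \ref{dense}, and then our main Theorem \ref{main}. The link with Section \ref{sec3} is the following alternative, which makes no reference to hyperbolic geometry.

\begin{lemma}\label{alternative}
Let $M$ be a closed connected surface with $\chi(M)<0$ and area form $\omega$. Let $\fg\subset C^\infty(M)$ be a closed subspace that contains the constants and satisfies \eqref{flowinv}. Suppose that $\{X_H(x):H\in\fg\}=T_xM$ for every $x$. Then either $\fg=C^\infty(M)$, or there is a covering $q:M\to\Sigma$ of degree at least $2$ such that $|H-\bar H|$ is constant on the fibres of $q$ for every $H\in\fg$.
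\end{lemma}

The jet arguments in the proof are in the tradition of the Lie-Cartan theory of transitive pseudogroups, cf.\ \cite{SS}. To pass from jets to functions we use the next lemma, whose proof combines the idea of Schur's lemma with G\aa rding's method of smoothing by group averages.

\begin{lemma}\label{twopoint}
In the setting of Lemma \ref{alternative}, suppose that the pairs $(X_H(x),X_H(y))$, $H\in\fg$, fill $T_xM\times T_yM$ whenever $x\neq y$. Then $\fg=C^\infty(M)$.
\end{lemma}

\begin{proof}
We first show that $\fg$ is dense in $L^2(M)$. Let $\Pi$ be the orthogonal projection onto its $L^2$ closure. The flows of the fields $X_H$, $H\in\fg$, act unitarily and preserve $\fg$, so they commute with $\Pi$. The Schwartz kernel of $\Pi$ is therefore annihilated by the divergence-free vector fields $(X_H,X_H)$ on $M\times M$. These span the tangent spaces of the complement of the diagonal, which is connected. So the kernel equals a constant $c$ there.

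Define $L\psi:=\Pi\psi-c\int_M\psi\,\omega$. This operator is bounded on $L^2$ and does not increase supports. Since $\Pi1=1$, the function $L1$ is a constant $a$. Let $W$ be an open set whose boundary has measure zero. Approximating from inside, we see that $L1_W$ vanishes almost everywhere outside $W$, and likewise for $M\setminus\overline W$. Hence $L1_W=a1_W$. Such indicator functions span a dense subspace, so $L$ is multiplication by $a$. Testing with a nonzero $H\in\fg$ of mean zero gives $a=1$, and then testing with $1$ gives $c=0$. Thus $\Pi$ is the identity.

Next, choose $H_1,\dots,H_m\in\fg$ whose Hamiltonian vector fields span every tangent space, and let $\phi_j^s$ be their flows. For $s\in\R^m$, set $f_s:=\phi_1^{s_1}\circ\dots\circ\phi_m^{s_m}$. With $\chi_\ep$ a standard mollifier on $\R^m$, define
\[
S_\ep\psi:=\int_{\R^m}\chi_\ep(s)\,\psi\circ f_s\,ds .
\]
For small $|s|$, the map $(s,x)\mapsto(x,f_s(x))$ is a submersion. For small $\ep$, the operator $S_\ep$ therefore has a smooth kernel, and maps $L^2$ continuously to $C^\infty$. It also preserves $\fg$. By the first part of the proof, $S_\ep\psi\in\fg$ for every $\psi\in L^2$. If $\psi$ is smooth, then $S_\ep\psi\to\psi$ in $C^\infty$ as $\ep\downarrow0$, and so $\psi\in\fg$.
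\end{proof}

\begin{proof}[Proof of Lemma \ref{alternative}]
Differentiating \eqref{flowinv} shows that $\fg$ is closed under Poisson brackets. Let $\G$ be the group generated by the flows of the $X_H$, $H\in\fg$. It preserves $\fg$ and acts transitively on $M$. It preserves no Riemannian metric, since such a metric would have constant negative curvature, and hence no nonzero Killing fields.

\medskip
\noindent{\bf Step 1:} \emph{All quadratic and cubic jets occur.}
Let $\fg_x^k$ be the space of $H\in\fg$ that are $O(\dist(x,\cdot)^k)$, and let $\fp_x^k$ be the space of their Taylor terms of degree $k$. By transitivity, the spaces of $k$-jets of elements of $\fg$ form a smooth $\G$-invariant vector bundle, and so do the spaces $\fp_x^k$.

Suppose that $\fp^k=0$ for some $k\ge2$. Then the $k$-jet of $H\in\fg$ is a smooth linear function of its $(k-1)$-jet. The latter therefore solves a linear ordinary differential equation along any path, and $\fg$ is finite dimensional. If $\{H_j\}$ is an $L^2$-orthonormal basis of $\fg$, then $\sum dH_j\otimes dH_j$ is a $\G$-invariant metric, which is impossible. So $\fp^2$ and $\fp^3$ are nonzero.

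The quadratic forms on $T_xM$ make up a copy of $\mathfrak{sl}(2,\R)$ under the Poisson bracket, and $\fp_x^2$ is a subalgebra. Suppose that it is proper. If it is spanned by a definite form, then normalising this form by $\omega$ gives a $\G$-invariant metric. If it is spanned by any other form, then that form has one or two null lines. If it is two dimensional, then it is the stabiliser of a unique line. In these last cases we obtain a continuous line field on $M$ or on a double cover, contradicting $\chi(M)\neq0$.

Hence $\fp_x^2$ contains all quadratic forms. These act irreducibly on the cubic forms and preserve $\fp_x^3$, so $\fp_x^3$ contains all cubic forms.

\medskip
\noindent{\bf Step 2:} \emph{For $x\ne y$, the dimension
\[
\rho(x,y):=\dim\{X_H(y):H\in\fg_x^2\}
\]
is not $1$.}
Suppose that $\rho(x,y)=1$. By the orbit theorem \cite{Sussmann}, the $\G$-orbit of $(x,y)$ in $M\times M$ is an immersed submanifold whose tangent spaces consist of the values of the fields $(X_H,X_H)$. It has dimension $2+\rho=3$. Let $\mathcal O$ be a small embedded piece of it containing $(x,y)$.

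The slice $\Gamma:=\{y':(x,y')\in\mathcal O\}$ may be taken to be an arc through $y$. Its tangent lines consist of the values of $X_H$ for $H\in\fg_x^2$, so every such $H$ is constant on $\Gamma$. If $r$ is a defining function for $\Gamma$, we can therefore write
\[
H=H(y)+\lambda_H\,r\quad\text{near }y,\qquad\text{for }H\in\fg_x^2,
\]
with $\lambda_H$ smooth.

The hypersurface $\mathcal O$ is foliated by characteristic curves, whose tangents are orthogonal to $T\mathcal O$ with respect to $\omega\oplus\omega$. For $y'\in\Gamma$, let $(x_s,y_s)$ be a regular parametrisation of the characteristic curve with $(x_0,y_0)=(x,y')$. Since $(X_H,X_H)$ is tangent to $\mathcal O$,
\begin{equation}\label{char}
H(x_s)+H(y_s)\text{ is independent of }s,\qquad\text{for every }H\in\fg .
\end{equation}
Differentiate \eqref{char} at $s=0$. If $\dot x_0$ were zero, then $dH(\dot y_0)=0$ for all $H\in\fg$, and $\dot y_0$ would be zero too. So $\dot x_0\neq0$. Taking $H\in\fg_x^2$ shows that $\dot y_0$ is tangent to $\Gamma$. Hence $r(y_s)=as^2+O(s^3)$ for some $a=a(y')$.

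For $H\in\fg_x^2$, the relation \eqref{char} now reads
\begin{equation}\label{char2}
H(x_s)+\lambda_H(y_s)\,r(y_s)=0 .
\end{equation}
Its coefficient of $s^2$ is $Q_H(\dot x_0)+a\lambda_H(y')=0$, where $Q_H$ is the quadratic term of $H$ at $x$. By Step 1 the form $Q_H$ is arbitrary, so $a\neq0$.

Now take $H\in\fg_x^3$. Then $Q_H=0$, so $\lambda_H(y')=0$ for every $y'\in\Gamma$. Thus $\lambda_H=O(r)$, and \eqref{char2} gives $H(x_s)=O(s^4)$. The cubic term of every $H\in\fg_x^3$ therefore vanishes on $\dot x_0$, contradicting Step 1.

\medskip
\noindent{\bf Step 3:} \emph{Conclusion.}
Write $x\sim y$ if the same elements of $\fg$ have critical points at $x$ and at $y$. These elements form subspaces of codimension $2$, so for $x\ne y$ the relation is equivalent to $\rho(x,y)=0$. If every equivalence class is a single point, then $\rho\equiv2$ by Step 2, and Lemma \ref{twopoint} gives $\fg=C^\infty(M)$.

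Suppose otherwise. The classes are closed. They are discrete because, by Step 1, every point is a nondegenerate critical point of some $H\in\fg$. So they are finite. As $\G$ permutes them transitively, they all have the same cardinality, which is at least $2$.

Choose $H_1,H_2\in\fg$ whose differentials are independent at $x$, and hence at every $y\sim x$. Their flows give disjoint charts $s\mapsto\phi_1^{s_1}\phi_2^{s_2}(y)$ about the points $y\sim x$. For each small $s$, the images of $s$ under these charts form one class. Thus $q:M\to\Sigma:=M/\!\sim$ is a covering of closed surfaces. The fields $X_H$ descend to $\Sigma$ because their flows preserve the relation.

Let $Z$ be a component of $\{(x,y):x\sim y\}$. The two projections $\pi_1,\pi_2:Z\to M$ are finite coverings, and their degrees agree because $\chi(M)\ne0$. Each $X_H$ has the same lift under $\pi_1$ and $\pi_2$. These lifts span $TZ$ and preserve both $\pi_1^*\omega$ and $\pi_2^*\omega$. So $\pi_2^*\omega=\lambda\pi_1^*\omega$ for a constant $\lambda$, and comparing areas gives $\lambda=\pm1$. It follows that $d(H\circ\pi_2)=\lambda\,d(H\circ\pi_1)$. Comparing means, we find that $(H-\bar H)\circ\pi_2=\pm(H-\bar H)\circ\pi_1$, as required.
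\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Lemma \ref{alternative} applies by \eqref{flowinv} and Lemma \ref{transitive}. Its second alternative is excluded by Lemma \ref{nocover}.
\end{proof}

It remains to turn brackets into curves, which we do by the usual Lie extension argument of control theory, cf.\ \cite{AS}. By a \emph{frame} we mean a diffeomorphism from $M$ onto a fibre of $\V$. Pulling back the metric of the fibre turns a path of frames into a curve in $\M$.

\begin{lemma}\label{track}
Let $Y\in\fL$ have flow $\Phi^t$, let $e$ be a frame, and let $\tau>0$. Then the path $t\mapsto\Phi^t\circ e$, $t\in[0,\tau]$, can be approximated in every $C^k$, uniformly in $t$, by horizontal transports of $e$ along piecewise smooth paths in $\T$.
\end{lemma}

\begin{proof}
Call $Y\in\fL$ \emph{good} if the claim holds for all real multiples of $Y$, and all $e$ and $\tau$. The $V_i$ are good. Since flows depend continuously on their initial data, any concatenation of flow segments of good fields can be approximated in the same way.

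Let $Y,Y'$ be good. Flowing along $Y$ and then $Y'$, each for time $s$, agrees with the time $s$ flow of $Y+Y'$ up to an error $O(s^2)$. The commutator of their time $\sqrt s$ flows, in the appropriate order, agrees with the time $s$ flow of $[Y,Y']$ up to an error $O(s^{3/2})$. These estimates hold in every $C^k$ on compact subsets of $\V$.

Repeat either move $j$ times with $s=\tau/j$, allowing a time $\tau/j$ for each repetition. By Gronwall's lemma, the resulting paths converge uniformly to the flow of $Y+Y'$, respectively $[Y,Y']$. So the good fields form a Lie algebra, which must be $\fL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Horizontal curves from $g_0$ stay in the closed set $\E$, by Lemma \ref{gauge}(c). If (ii) holds, then $g(t)$ also stays in $\E$, and so is exact.

Conversely, let $g(t)$ be exact. Then $g(t)=f_t^*\hat g_{p(t)}$, where $f_0$ is the identity and $\partial_tf_t=X_{K_t}\circ f_t$ for a smooth family of functions $K_t$. At the cost of an arbitrarily small error, we may replace $p(t)$ by a piecewise linear path with the same endpoints. The path of frames $(p(t),f_t)$ then has velocity
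\[
\sum_i\dot p_iV_i+X_{K_t'},\qquad K_t':=K_t-\sum_i\dot p_iA_i(p(t)).
\]

Fix $\delta>0$. By Theorem \ref{dense}, and because $\fg_p=\fg$, for each $t$ there is $F\in\fa$ with
\[
\|F(p(t),\cdot)-K_t'\|_{C^{k+3}}<\delta .
\]
The same $F$ works for nearby times in the same linear piece of $p$. We can therefore divide $[0,1]$ into finitely many intervals, on each of which $\dot p$ is constant and one function $F$ works.

On each interval, flow along the corresponding field $\sum\dot p_iV_i+X_F\in\fL$. The resulting path of frames lies exactly over $p(t)$. Its component in $M$ is generated by a vector field within $C\delta$ of $X_{K_t}$ in $C^{k+2}$. By Gronwall's lemma, this component converges to $f_t$ in $C^{k+1}$ as $\delta\downarrow0$, uniformly in $t$.

Now fix a small $\delta$, and apply Lemma \ref{track} on each interval in turn. This gives a piecewise smooth horizontal curve that is as close as we like to $g(t)$ in $C^k$. By inserting a short final segment, we can make it end over $p(1)$. A reparametrisation close to the identity, which is stationary near the corners, makes it smooth. This proves (ii), with the extra condition on the endpoint.

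Finally, $\Hol_B(g_0)$ is a group because diffeomorphisms pull horizontal curves back to horizontal curves. It lies in $\Ham(M,\omega)$ by Lemmata \ref{gauge}(c) and \ref{EE}. Given $f\in\Ham(M,\omega)$, choose a Hamiltonian isotopy $f_t$ from the identity to $f$, and apply (ii) to the exact curve $f_t^*g_0$. The approximating curves eventually lie over $B$, and end at metrics $\tilde f^*g_0$ that converge to $f^*g_0$. By Lemma \ref{EE}, the diffeomorphisms $\tilde f$ converge to $f$.
\end{proof}

\section{Asymptotics of Teichm\"uller harmonic map flow}\label{sec5}

To deduce Theorem \ref{shadow} and Corollary \ref{orbit}, we need to realise a given horizontal curve by a solution of \eqref{flow}. The idea of building the desired metrics into the fibres of the target is taken from \cite{KRT}. Here we also build in the connection, which yields exact solutions.

\begin{lemma}\label{realise}
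Let $g(s)$, $s\in[0,\infty)$, be a horizontal curve whose projection to $\T$ is relatively compact, and let $\eta>0$. Then there exist a smooth metric $G$ on $N=T^{6\gamma-5}\times M$, a diffeomorphism $s(t)$ of $[0,\infty)$, and embeddings $u(t):M\to N$, such that $(u(t),g(s(t)))$ is a smooth solution of \eqref{flow}.
\end{lemma}

\begin{proof}
Take $g_0=g(0)$ in Section \ref{sec2}, and write $g(s)=f_s^*\hat g_{p(s)}$. We extend $p$ smoothly and boundedly to $s>-1$, and extend $f_s$ by horizontal transport.

Let $Z=T^n\times\R/\Z$, where $T^n$ is a flat torus so large that the image of $p$ lies well inside a fundamental cube. Choose a smooth map $P:Z\to\R^n$ with $P(p,\theta)=p$ for $p$ near the closure of that image. The curve
\[
z(s):=(p(s),\theta(s)),\qquad\theta(s):=\frac1{s+3},\qquad s>-1,
\]
is properly embedded in the open set $\{0<\theta<\frac12\}$.

Pull back $\V$ by $P$. This gives $N=Z\times M$ a hyperbolic metric $\hat g$ on each fibre, and a horizontal lift $\xi^h$ of each vector field $\xi$ on $Z$. On each fibre, $\beta_\xi:=\lie_{\xi^h}\hat g$ is the real part of a holomorphic quadratic differential. The maps
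\[
u_s(x):=(z(s),f_s(x))
\]
satisfy $\partial_su_s=(z')^h$, $u_s^*\hat g=g(s)$ and $u_s^*\beta_{z'}=\partial_sg$.

We define $G$ by asking that the horizontal spaces are orthogonal to the fibres and project isometrically to $Z$, and that on the fibres
\[
G=(1+e)\hat g+\kappa .
\]
Here $e$ is a small function on $N$, and $\kappa$ is a small field of symmetric tensors on the fibres that is trace-free with respect to $\hat g$. Both are still to be chosen.

Suppose that $ds/dt=\sigma(s)>0$. The real part of the Hopf differential of $u_s$ is twice the trace-free part of $u_s^*G$, which gives $\Rea\Phi=2u_s^*\kappa$. The second equation of \eqref{flow} therefore holds if
\begin{equation}\label{cond1}
\kappa=2\eta^{-2}\sigma\,\beta_{z'}\qquad\text{on }\{z(s)\}\times M .
\end{equation}
In that case $\Phi$ is holomorphic. The tension field is then normal to the fibre, because the divergence of $u_s^*\kappa$ is $G(\tau,du_s)$. Its normal part is given by
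\begin{equation}\label{tension}
G(\tau,\xi^h)=-\tfrac12\tr_{\hat g}\lie_{\xi^h}\big((1+e)\hat g+\kappa\big)
=-\xi^h(e)-\tfrac12\langle\beta_\xi,\kappa\rangle_{\hat g},
\end{equation}
where we have used that $\beta_\xi$ and $\kappa$ are trace-free. So the first equation of \eqref{flow} holds if also
\begin{equation}\label{cond2}
\xi^h(e)+\tfrac12\langle\beta_\xi,\kappa\rangle_{\hat g}=-\sigma\langle z',\xi\rangle
\qquad\text{on }\{z(s)\}\times M,\quad\text{for all }\xi\in T_{z(s)}Z .
\end{equation}

Conditions \eqref{cond1} and \eqref{cond2} are \emph{linear} in $(\sigma,e,\kappa)$. For $j=0,1,\dots$, let $\sigma_j\ge0$ be a smooth function that is supported in $(j-1,j+1)$ and positive on $[j-\frac12,j+\frac12]$. We first solve the conditions with $\sigma=\sigma_j$.

Condition \eqref{cond1} defines $\kappa_j$ on the submanifold $\Lambda:=z((-1,\infty))\times M$. For $\xi=z'$, condition \eqref{cond2} is solved by
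\[
e_j(u_s(x)):=\int_s^\infty\sigma_j\,\big(|z'|^2+\eta^{-2}|\partial_sg|_g^2(x)\big)\,ds' .
\]
For $\xi\perp z'$ it prescribes the derivatives of $e_j$ in directions complementary to $\Lambda$. All of these data vanish for $s\ge j+1$. Extend them to $\{0<\theta<\frac12\}\times M$ using a tubular neighbourhood of $\Lambda$. Then multiply by a compactly supported function of $\theta$ that equals $1$ for $-\frac12\le s\le j+2$. We obtain smooth $e_j,\kappa_j$ on $N$ that vanish near $\{\theta=0\}$ and solve \eqref{cond1} and \eqref{cond2} for all $s\ge0$.

Finally, set $(\sigma,e,\kappa):=\sum_ja_j(\sigma_j,e_j,\kappa_j)$. We take the $a_j>0$ so small that $\sigma\le1$, that the sums for $e$ and $\kappa$ converge in $C^\infty(N)$, and that $G$ is positive definite. Then \eqref{cond1} and \eqref{cond2} hold. Since $0<\sigma\le1$ on $[0,\infty)$, the solution of $ds/dt=\sigma(s)$ with $s(0)=0$ is a diffeomorphism of $[0,\infty)$.
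\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
Take $g_0=\bar g(0)$, so that $\bar g$ lies in $\E$. By Lemma \ref{EE}, each point of $\E$ has arbitrarily small neighbourhoods in $\E$ that are connected by smooth curves. For each integer $j\ge0$ we can therefore choose a neighbourhood $W_j$ of $\bar g(j)$ in $\E$ with the following property. Every point of $W_j$ is the start of an exact curve on $[j,j+1]$ that ends at $\bar g(j+1)$, and whose distance from $\bar g(s)$ in $C^j(M,\bar g(s))$ is always less than $1/(j+2)$.

By Theorem \ref{main}, we can replace such a curve by a horizontal one that has the same starting point, obeys the same bound, and ends in $W_{j+1}$. We may take it to be stationary near its ends. Starting at $g_0$ and concatenating, we obtain a horizontal curve $g(s)$, $s\in[0,\infty)$, with
\[
\|g(s)-\bar g(s)\|_{C^k(M,\bar g(s))}\to0\qquad\text{for every }k .
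\]
The Teichm\"uller distance from $[g(s)]$ to $[\bar g(s)]$ tends to zero, so the projection of $g(s)$ is relatively compact. Lemma \ref{realise} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbit}]
Choose a Hamiltonian isotopy $\phi_s$, $s\in[0,\infty)$, starting at the identity, that at integer times takes each value in a countable dense subset of $\Ham(M,\omega)$ infinitely often. Apply the preceding proof to $\bar g(s)=\phi_s^*g_0$. In the notation of the proof of Lemma \ref{realise}, the solution is $(u_s,f_s^*\hat g_{p(s)})$ with $s=s(t)$, and $p(s)\to0$.

After pulling back by $f_s^{-1}$, it converges smoothly to $(u_\infty,g_0)$, where $u_\infty$ is the inclusion of the fibre over $(0,0)\in Z$. On that fibre, $e$ and $\kappa$ vanish together with their derivatives. So $u_\infty$ is isometric, and it is minimal by \eqref{tension}.

If the unmodified metrics converge along a sequence of times tending to infinity, then by Lemma \ref{EE} the $f_s$ converge to some $f\in\Ham(M,\omega)$. The limit of the solution is then $(u_\infty\circ f,f^*g_0)$. Conversely, along integers $s\to\infty$ with $\phi_s=\phi$ fixed, we have $g(s)\to\phi^*g_0$, and hence $f_s\to\phi$. Since the set of subsequential limits is closed, every $f\in\Ham(M,\omega)$ occurs.
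\end{proof}

\appendix
\section{Appendix}

Here we state the known results that were used above. Throughout, $M$ is closed and oriented, of genus $\gamma\ge2$.

\begin{lemma}[{\cite{W86,Siu}, \cite[\S4]{Sch}}]\label{universal}
In local holomorphic coordinates on the universal curve $\V\to\T$, write the hyperbolic metric of the fibres as $e^\varphi|dz|^2$. Then $\Omega=i\partial\bar\partial\varphi$ is a globally defined, closed, real analytic $(1,1)$-form that restricts to the area form of each fibre. The $\Omega$-orthogonal complement of the fibres is a complex subbundle of $T\V$.

If $\xi^h$ is the lift to this subbundle of $\xi\in T_p\T$, then the derivative of the fibre metric along $\xi^h$ is $\Rea\Psi_\xi$. The map $\xi\mapsto\Psi_\xi$ is a real linear isomorphism onto the holomorphic quadratic differentials on $M_p$. Moreover, for a universal constant $c\neq0$,
\[
(2-\Delta)\,\Omega\big(\xi^h,(i\xi)^h\big)=c\,|\Psi_\xi|^2\qquad\text{on }M_p .
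\]
\end{lemma}

The real analyticity follows from simultaneous uniformisation \cite{Bers}, which extends $\varphi$ holomorphically when the coordinates and their conjugates are treated as independent variables. Since horizontal lifts to $\M$ are unique, the lemma shows that horizontal curves are exactly the pull-backs of the fibre metrics by transport along this subbundle.

\begin{thm}[Hubbard \cite{Hub}; see also \cite{EK}]\label{hubbard}
If $\gamma\ge3$, then $\V\to\T$ has no holomorphic section.
\end{thm}

\begin{lemma}[{\cite{EE,Tromba}; \cite[Chapter 10]{MS}}]\label{EE}
The map $(f,p)\mapsto f^*\hat g_p$ is a homeomorphism $\Diff_0\times\T\to\M$ under which smooth curves correspond to smooth curves. The group $\Ham(M,\omega)$ is closed in $\Diff_0$, and is locally connected by smooth paths. Every smooth path in it is generated by Hamiltonian vector fields.
\end{lemma}

\begin{lemma}[{\cite[Chapter 4]{Buser}}]\label{collar}
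A simple closed geodesic $\alpha$ of length $\ell$ has an embedded annular collar
\[
\Col=\{\dist(\cdot,\alpha)<b\},\qquad\text{where }\sinh b\,\sinh(\ell/2)=1 .
\]
Disjoint geodesics have disjoint collars. If $\ell\le2\operatorname{arsinh}1$, then
\[
\sinh(\inj(x))=\sinh(\ell/2)\cosh\dist(x,\alpha)\qquad\text{for }x\in\Col .
\]
Outside all such collars, the injectivity radius exceeds $\operatorname{arsinh}1$.
\end{lemma}

\begin{thm}[{Part of \cite[Theorem 1.2]{RThoriz}}]\label{RTthm}
Let $g(t)$, $t\in[0,T)$, be a horizontal curve with $\int_0^T\|\partial_tg\|_{L^2(M,g(t))}\,dt<\infty$. Then $\inj_{g(t)}$ converges uniformly on $M$, as $t\uparrow T$, to a continuous function $\I\ge0$. On the open set $\U=\{\I>0\}$, the metrics $g(t)$ converge locally smoothly to a complete hyperbolic metric $h$.
\end{thm}

\begin{thebibliography}{99}\small

\bibitem{AC} A. Agrachev and M. Caponigro, \emph{Controllability on the group of diffeomorphisms}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

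\bibitem{AS} A. Agrachev and A. Sarychev, \emph{Control on the manifolds of mappings with a view to the deep learning}. arXiv:2008.12702.

\bibitem{BT} P. Berger and D. Turaev, \emph{Generators of groups of Hamiltonian maps}. arXiv:2210.14710.

\bibitem{Bers} L. Bers, \emph{Simultaneous uniformization}. Bull. Amer. Math. Soc. 66 (1960).

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}. Birkh\"auser, 1992.

\bibitem{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}. J. Differential Geom. 3 (1969).

\bibitem{EK} C. J. Earle and I. Kra, \emph{On sections of some holomorphic families of closed Riemann surfaces}. Acta Math. 137 (1976).

\bibitem{Hub} J. H. Hubbard, \emph{Sur les sections analytiques de la courbe universelle de Teichm\"uller}. Mem. Amer. Math. Soc. 166 (1976).

\bibitem{KRT} J. Kohout, M. Rupflin and P. M. Topping, \emph{Uniqueness and nonuniqueness of limits of Teichm\"uller harmonic map flow}. arXiv:1909.06422.

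\bibitem{Masur} H. Masur, \emph{The extension of the Weil-Petersson metric to the boundary of Teichm\"uller space}. Duke Math. J. 43 (1976).

\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}. Third edition, Oxford University Press, 2017.

\bibitem{NR} M. S. Narasimhan and T. R. Ramadas, \emph{Geometry of $SU(2)$ gauge fields}. Comm. Math. Phys. 67 (1979).

\bibitem{RSW} M. Rupflin, M. Struwe and C. Wright, \emph{Flowing to free boundary minimal surfaces}. arXiv:2605.19574.

\bibitem{RTflow} M. Rupflin and P. M. Topping, \emph{Flowing maps to minimal surfaces}. Amer. J. Math. 138 (2016).

\bibitem{RThoriz} M. Rupflin and P. M. Topping, \emph{Horizontal curves of hyperbolic metrics}. Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{Sch} G. Schumacher, \emph{Curvature of higher direct images and applications}. arXiv:1002.4858. See also \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012).

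\bibitem{SS} I. M. Singer and S. Sternberg, \emph{The infinite groups of Lie and Cartan. I. The transitive groups}. J. Analyse Math. 15 (1965).

\bibitem{Siu} Y.-T. Siu, \emph{Curvature of the Weil-Petersson metric in the moduli space of compact K\"ahler-Einstein manifolds of negative first Chern class}. In: Contributions to several complex variables, Vieweg, 1986.

\bibitem{Sussmann} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}. Trans. Amer. Math. Soc. 180 (1973).

\bibitem{Tromba} A. J. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}. Birkh\"auser, 1992.

\bibitem{W86} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}. Invent. Math. 85 (1986).

\bibitem{W08} S. A. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}. J. Differential Geom. 79 (2008).

\end{thebibliography}

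\end{document}
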